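\documentclass[a4paper,11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\QP}{Q_{\mathrm{P}}}
\newcommand{\dual}{\overline{\Theta}}
\newcommand{\edge}{\xrightarrow{\gamma}}
\newcommand{\inc}{\operatorname{in}}
\newcommand{\Succ}{\operatorname{Succ}}
\newcommand{\tup}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Distributed Graph Automata and MSO-Logic:\\
  A Direct Proof of Their Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{\vspace{-\baselineskip}}
\begin{abstract}
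  \noindent\textbf{Abstract.}
  Reiter showed that alternating distributed graph automata and
  monadic second-order logic are effectively equivalent on finite
  labeled directed graphs. We give a simpler proof, which uses no
  closure properties of automata and never tests whether a set is a
  singleton. Each node chooses two bits per quantifier and then
  listens once to its neighbors. The quantifier-free part of the
  sentence is evaluated on the resulting set of states, which is
  itself regarded as a graph.

  \bigskip
  \noindent\textbf{Keywords.}
  Graph automata, Alternation, MSO-logic, Leader election
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of B\"uchi, Elgot and Trakhtenbrot
\cite{Buc60,Elg61,Tra61}, there has been a standard way of translating
monadic second-order logic (MSO-logic) into automata. One encodes free
variables in the input, builds automata for the atomic formulas, and
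then shows that the automata can
\begin{enumerate}[label=(\alph*),topsep=1ex,itemsep=0ex]
\item \label{itm:first} be complemented,
\item be combined to recognize unions,
\item be projected to other alphabets, and
\item \label{itm:single} verify that exactly one position of the input
  is marked.
\end{enumerate}

Reiter followed this plan when he introduced \emph{alternating
  distributed graph automata} (ADGAs) and proved them equivalent to
MSO-logic on arbitrary finite graphs \cite{Rei14b}; detailed accounts
are in \cite{Rei14a,Rei17}. An ADGA places a copy of one finite-state
machine on every node of its input, and this makes several of the
steps more laborious than on words. For a union, independent nodes
must agree on which automaton to simulate, even if the graph is
disconnected. Step~\ref{itm:single} needs a construction of its own,
because the machines cannot count. Related results on modal logic
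\cite{Kuu08,Rei16} and on local certification \cite{MRST26} also rest
on a form of step~\ref{itm:single}.

\paragraph{Contribution.} We prove Reiter's theorem, in full
generality and with effective translations, without any of the steps
\ref{itm:first}--\ref{itm:single}. The automaton for a prenex sentence
is written down in one piece. Its correctness comes down to a check of
the four atomic formulas and one short lemma, which replaces any
quantifier by two opposite, unrestricted quantifiers over bit
labelings. For the easier translation, from automata to logic, we keep
Reiter's encoding but dispense with normalizing the automaton first.

\paragraph{Structure.} Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:dga} explains the idea, recalls the automaton model,
and gives the proof. It ends with a comparison to earlier work.

\section{Preliminaries} \label{sec:prelim}

Throughout, $\Sigma$ and $\Gamma$ are finite nonempty alphabets.

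\subsection{Graphs and Graph Languages}

A \emph{labeled graph} $G_\lambda$ consists of a finite nonempty set
$V$ of nodes, an edge relation ${\edge}\subseteq V\times V$ for each
$\gamma\in\Gamma$, and a labeling $\lambda\colon V\to\Sigma$.
Self-loops are allowed, and connectivity is not required. A
\emph{graph language} is a class of such graphs, taken up to
isomorphism. For a function $f$ on $V$ and a node $v$, we collect the
values of $f$ at the incoming neighbors of $v$ in the family
\[
  \inc_f(v) := \bigl\langle \{f(u) \mid u\edge v\}
               \bigr\rangle_{\gamma\in\Gamma}.
\]

\subsection{Logic on Graphs}

MSO-formulas have \emph{node variables} $x,y,\dots$, which range over
$V$, and \emph{set variables} $X,Y,\dots$, which range over $2^V$.
They are built with the Boolean connectives and with quantifiers over
both sorts from the atomic formulas
\[
  a(x), \qquad x\in X, \qquad x=y, \qquad x\edge y,
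\]
where $a\in\Sigma$ and $\gamma\in\Gamma$. The formula $a(x)$ says that
$x$ carries the label $a$. A graph language is \emph{MSO-definable} if
it consists of the labeled graphs that satisfy some sentence.

Every sentence can be effectively brought into \emph{prenex form}
\[
  \Theta_1z_1\cdots\Theta_nz_n\;\psi,
\]
where $\Theta_i\in\{\exists,\forall\}$, the variables $z_i$ are
distinct, and $\psi$ is quantifier-free. The two sorts may be
interleaved in any order. Hence it suffices to express all connectives
by $\neg$ and $\vee$, rename the bound variables, and pull the
quantifiers to the front, which is sound because $V$ and $2^V$ are
nonempty. We write $\dual$ for the quantifier opposite to $\Theta$.

\section{Distributed Graph Automata} \label{sec:dga}

\subsection{Informal Description}

An ADGA runs for a fixed number of synchronous rounds. In each round,
a node sees which states occur among its incoming neighbors and moves
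to one of several permitted states. The round is either existential
(some combination of moves must lead to acceptance) or universal (all
of them must). The final verdict depends only on the set of states
present in the graph. Our simulation of a prenex sentence has two
ingredients.

\paragraph{Elections.} If every node chooses a bit, the nodes have
jointly chosen a set. To choose a single node, we view that set as a
list of candidates, and let every node choose a second bit in a round
of the \emph{opposite} type. The node with the lexicographically
largest pair of bits is elected. Whoever moves first can impose any
winner by nominating only that node. Any other move merely leaves the
choice to the opponent. So there are no illegal moves to be detected.

\paragraph{The Graph of States.} A node remembers its label and its
bits, which form its \emph{history}. In the last round, it also
records the histories of its incoming neighbors. An elected node
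shares its history with no other node, so the history can serve as its
name. The set of final states therefore reveals all equalities and
edges between elected nodes.

\begin{example}[Self-Loops]
  For the sentence $\exists x\,(x\edge x)$, the nodes choose one bit
  existentially and one universally. A branch accepts if the final
  state with the largest pair of bits has recorded its own history
  along a $\gamma$-edge. If some node has a self-loop, then nominating
  it alone makes every branch accept. Now take a directed cycle of two
  equally labeled nodes. If both choose the same bits, then each
  records its own history, and that branch accepts. But whatever the
  first bits are, some universal branch has a unique winner. That
  branch rejects, and so the cycle is rejected.
\end{example}

\subsection{Formal Definitions}

The next two definitions restate the model of \cite{Rei14b}.

\begin{definition}[Alternating Distributed Graph Automaton]
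  An \emph{ADGA} $\A$ over $\tup{\Sigma,\Gamma}$ has a finite set $Q$
  of states, each of which is of one of three types:
  \emph{existential}, \emph{universal} or \emph{permanent}. The set
  $\QP$ of permanent states is nonempty. The remaining components are
  \[
    \sigma\colon\Sigma\to Q, \qquad
    \delta\colon Q\times(2^Q)^\Gamma\to 2^Q, \qquad
    \F\subseteq 2^{\QP}.
  \]
  There is a \emph{transition} from $p$ to $q$ if $q\in\delta(p,S)$
  for some $S$. Every state has a \emph{level} in $\mathbb{N}$,
  subject to the following conditions.
  \begin{itemize}[topsep=1ex,itemsep=0ex]
  \item The level of a state determines its type.
  \item Each $\sigma(a)$ is permanent or has level $0$.
  \item A nonpermanent state that is not the target of any transition
    has level $0$. A transition between nonpermanent states raises the
    level by exactly one.
  \item Every permanent state $q$ satisfies $\delta(q,S)=\{q\}$ for
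    all $S$. Its level is the least $m\in\mathbb{N}$ that exceeds the
    levels of all nonpermanent states.
  \end{itemize}
  We call $m$ the \emph{length} of $\A$. For $i<m$, we denote the type
  of level $i$ by $\T_i\in\{\exists,\forall\}$.
\end{definition}

\begin{definition}[Run]
  A \emph{configuration} of $\A$ on $G_\lambda$ is a function
  $\kappa\colon V\to Q$. Its set of \emph{successors} is
  \[
    \Succ(\kappa) := \bigl\{\mu\colon V\to Q \bigm|
      \mu(v)\in\delta\bigl(\kappa(v),\inc_\kappa(v)\bigr)
      \text{ for all } v\in V\bigr\}.
  \]
  It is \emph{permanent} if $\kappa(V)\subseteq\QP$, and
  \emph{accepting} if $\kappa(V)\in\F$. A nonpermanent configuration
  is \emph{existential} (\emph{universal}) if all its nonpermanent
  states are.

  A \emph{run} is a directed acyclic graph of configurations whose
  only source is $\kappa_0:=\sigma\circ\lambda$. Its edges lead from
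  each existential configuration to exactly one of its successors, and
  from each universal configuration to all of its successors.
  Permanent configurations are sinks. The run is \emph{accepting} if
  all its permanent configurations are. We say that $\A$
  \emph{accepts} $G_\lambda$ if there is an accepting run, and that it
  \emph{recognizes} the language of all graphs it accepts.
\end{definition}

\subsection{Acceptance and Elections}

As always with alternation \cite{CKS81}, the existence of an accepting
run can be spelled out as a string of quantifiers.

\begin{lemma}[Acceptance] \label{lem:accept}
  An ADGA of length $m$ accepts $G_\lambda$ if and only if
  \begin{equation} \label{eq:accept}
    \T_0\,\kappa_1\in\Succ(\kappa_0)\;\cdots\;
    \T_{m-1}\,\kappa_m\in\Succ(\kappa_{m-1})\colon\quad
    \kappa_m(V)\in\F.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\kappa_i$ be reached from $\kappa_0$ in $i\le m$ steps. Each of
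  its states is permanent or has level $i$. So either $\kappa_i$ is
  permanent, or it determines $i$, in which case $i<m$ and $\kappa_i$
  has type $\T_i$. Call $\kappa_i$ \emph{good} if it satisfies
  \eqref{eq:accept} with the first $i$ quantifiers removed. A
  permanent configuration is its own sole successor, so it is good
  exactly if it is accepting, regardless of $i$. An existential
  (universal) configuration is good exactly if some (every) successor
  is good. This includes the case where there is no successor.

  By induction from the sinks, all configurations of an accepting run
  are therefore good, including $\kappa_0$. Conversely, let $\kappa_0$
  be good. Draw an edge from each good existential configuration to
  one good successor, and from each good universal configuration to
  all its successors. There is no cycle, since levels increase until a
  permanent configuration is reached. The part reachable from
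  $\kappa_0$ is an accepting run.\footnote{Goodness is invariant under
    isomorphism, so the argument applies whether or not isomorphic
    configurations are identified.}
\end{proof}

We now come to the device that handles the quantifiers of a sentence.

\begin{definition}[Ballot]
  A \emph{ballot} is a pair of functions $b,c\colon V\to\{0,1\}$. The
  \emph{score} of a node $v$ is $2b(v)+c(v)$. For a set variable, the
  ballot \emph{selects} the set $b^{-1}(1)$. For a node variable, it
  \emph{selects} the node of highest score if there is only one such
  node, and nothing otherwise.
\end{definition}

\begin{lemma}[Election] \label{lem:elect}
  Let $z$ be a variable of either sort. Let $P$ be a property of its
  possible values and $R$ a property of ballots, such that
  $R(b,c)\Leftrightarrow P(d)$ whenever $\tup{b,c}$ selects $d$
  for~$z$. Then, for $\Theta\in\{\exists,\forall\}$,
  \[
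    \Theta b\;\dual c\colon R(b,c)
    \quad\Longleftrightarrow\quad
    \Theta d\colon P(d).
  \]
\end{lemma}

\begin{proof}
  Negating $P$ and $R$ exchanges the two cases, so let
  $\Theta=\exists$. For a set variable the claim is immediate, because
  $R(b,c)$ is always equivalent to $P(b^{-1}(1))$. Let $z$ be a node
  variable.

  If $P(d)$ holds, let $b$ be the indicator function of $\{d\}$. For
  every $c$, the node $d$ scores at least $2$ and all other nodes at
  most $1$. Thus $d$ is selected, and $R(b,c)$ holds.

  Conversely, suppose that $b$ satisfies $R(b,c)$ for all $c$. Choose
  a node $d$ that maximizes $b$, and let $c$ be the indicator function
  of $\{d\}$. Then $d$ is selected, and $P(d)$ holds.
\end{proof}

Nothing is assumed about $R$ on ballots that end in a tie. This is why
our automaton will not have to notice ties.

\subsection{Equivalence of ADGAs and MSO-Logic}

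\begin{theorem}[$\mathcal{L}_{\mathrm{ADGA}}=\mathcal{L}_{\mathrm{MSO}}$,
  Reiter] \label{thm:main}
  The graph languages recognized by ADGAs are exactly the
  MSO-definable ones. Moreover, an equivalent sentence can be computed
  from any ADGA, and an equivalent ADGA from any sentence.
\end{theorem}

\begin{proof}
  ($\Rightarrow$) Given an ADGA of length $m$, we transcribe
  \eqref{eq:accept} into logic. As in \cite{Rei14b}, a tuple
  $X=\tup{X_q}_{q\in Q}$ of sets \emph{represents} $\kappa$ if
  $X_q=\kappa^{-1}(q)$ for all $q$. Let $X[v]=q$ abbreviate
  $v\in X_q\wedge\bigwedge_{p\ne q}v\notin X_p$. Let $\theta^{C}$
  stand for the formula $\theta$ if the condition $C$ is true, and for
  $\neg\theta$ otherwise. Reading empty disjunctions as false, we set
  \begin{align*}
    \mathrm{init}(X) &:= \forall v\bigvee_{a\in\Sigma}
      \bigl(a(v)\wedge X[v]=\sigma(a)\bigr),\\
    \mathrm{step}(X,Y) &:= \forall v
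      \bigvee_{\substack{p,S,q\\ q\in\delta(p,S)}}
      \Bigl(X[v]=p\,\wedge\,Y[v]=q\,\wedge
      \bigwedge_{\substack{\gamma\in\Gamma\\ r\in Q}}
      \bigl(\exists u\,(u\edge v\wedge u\in X_r)\bigr)^{r\in S_\gamma}
      \Bigr),\\
    \mathrm{acc}(X) &:= \bigvee_{F\in\F}\;\bigwedge_{r\in Q}
      \bigl(\exists u\,(u\in X_r)\bigr)^{r\in F}.
  \end{align*}
  The first formula says that $X$ represents $\kappa_0$. If $X$
  represents $\kappa$, then the second says that $Y$ represents a
  successor of $\kappa$, and the third that $\kappa$ is accepting.
  Take disjoint tuples $X^0,\dots,X^m$ of set variables, put
  $\chi_m:=\mathrm{acc}(X^m)$, and for $i<m$ put
  \[
    \chi_i :=
    \begin{cases}
      \exists X^{i+1}\bigl(\mathrm{step}(X^i,X^{i+1})
        \wedge\chi_{i+1}\bigr) & \text{if }\T_i=\exists,\\[.5ex]
      \forall X^{i+1}\bigl(\mathrm{step}(X^i,X^{i+1})
        \Rightarrow\chi_{i+1}\bigr) & \text{if }\T_i=\forall.
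    \end{cases}
  \]
  The sentence $\exists X^0\,(\mathrm{init}(X^0)\wedge\chi_0)$
  expresses \eqref{eq:accept}. By Lemma~\ref{lem:accept}, it is
  equivalent to the automaton.

  \bigskip\noindent
  ($\Leftarrow$) Given a prenex sentence
  $\varphi=\Theta_1z_1\cdots\Theta_nz_n\,\psi$, we define an ADGA
  $\A_\varphi$.

  \medskip\noindent\emph{States and transitions.}
  For $0\le j\le 2n$, the states of level $j$ are the words in
  $\Sigma\{0,1\}^j$. Those of level $2n$ form the set $H$ of
  \emph{histories}. For $1\le i\le n$, level $2i-2$ has type
  $\Theta_i$ and level $2i-1$ has type $\dual_i$. Level $2n$ is
  existential, and level $2n+1$ consists of the permanent states
  $\QP:=H\times(2^H)^\Gamma$. We set $\sigma(a):=a$ and
  \[
    \delta(q,S) :=
    \begin{cases}
      \{q0,\,q1\} & \text{if $q$ has level less than $2n$},\\
      \bigl\{\bigl\langle q,\,\tup{S_\gamma\cap H}_{\gamma\in\Gamma}
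        \bigr\rangle\bigr\} & \text{if } q\in H,\\
      \{q\} & \text{if } q\in\QP.
    \end{cases}
  \]
  The conditions on levels hold, because a word of level $j\ge1$ is
  entered exactly from its prefix of level $j-1$.

  \medskip\noindent\emph{Accepting sets.}
  We regard each nonempty $F\subseteq\QP$ as a labeled graph with node
  set $F$ and edges
  \[
    \tup{w,S}\edge\tup{w',S'} \quad:\Longleftrightarrow\quad
    w\in S'_\gamma.
  \]
  A node $\tup{w,S}$ with $w=a\,s_1t_1\cdots s_nt_n$ has label $a$,
  and its \emph{$i$-th score} is $2s_i+t_i$. We define a variable
  assignment $\alpha_F$ in this graph. If $z_i$ is a set variable,
  $\alpha_F(z_i)$ is the set of nodes with $s_i=1$. If $z_i$ is a node
  variable, $\alpha_F(z_i)$ is a node of highest $i$-th score, say the
  first one in a fixed order on $\QP$. Now let
  \[
    \F := \bigl\{F\subseteq\QP \bigm| F\ne\emptyset \text{ and }
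      \tup{F,\alpha_F}\models\psi\bigr\}.
  \]
  This requires evaluating $\psi$ on finitely many finite graphs, so
  $\A_\varphi$ is computable from $\varphi$.

  \medskip\noindent\emph{Correctness.}
  Fix $G_\lambda$. In each of the first $2n$ rounds, choosing a
  successor configuration means choosing an arbitrary function
  $V\to\{0,1\}$. If these functions are $b_1,c_1,\dots,b_n,c_n$, then
  the last round, which offers no choice, takes each node $v$ to the
  state
  \[
    \kappa(v):=\tup{h(v),\inc_h(v)},
    \quad\text{where}\quad
    h(v):=\lambda(v)\,b_1(v)c_1(v)\cdots b_n(v)c_n(v).
  \]
  We prove the following claim by downward induction on
  $i=n,\dots,0$. If $\tup{b_j,c_j}$ selects a value $d_j$ for $z_j$,
  for every $j\le i$, then
  \begin{equation} \label{eq:claim}
    \begin{aligned}
      &\Theta_{i+1}b_{i+1}\;\dual_{i+1}c_{i+1}\,\cdots\,
       \Theta_nb_n\;\dual_nc_n\colon\;\kappa(V)\in\F\\
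      &\qquad\Longleftrightarrow\quad
       \bigl\langle G_\lambda,\,(z_j\mapsto d_j)_{j\le i}\bigr\rangle
       \models\Theta_{i+1}z_{i+1}\cdots\Theta_nz_n\,\psi.
    \end{aligned}
  \end{equation}
  \begin{itemize}[leftmargin=3em]
  \item[(\texttt{BC})] Let $i=n$ and $F=\kappa(V)$, and let $z_j$ be a
    node variable. Then $d_j$ is the only node of highest score in the
    $j$-th ballot, and scores are recorded in the histories. Hence
    $\alpha_F(z_j)=\kappa(d_j)$, and
    \begin{equation} \label{eq:name}
      h(u)=h(d_j) \quad\text{holds only for}\quad u=d_j.
    \end{equation}
    We compare the atomic formulas in $F$ and in $G_\lambda$, taking
    $z_k$ of the appropriate sort and using \eqref{eq:name} in the
    last two lines:
    \begin{align*}
      \kappa(d_j)\text{ has label }a
        &\iff \lambda(d_j)=a,\\
      \kappa(d_j)\in\alpha_F(z_k)
        &\iff b_k(d_j)=1 \iff d_j\in d_k,\\
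      \kappa(d_j)=\kappa(d_k)
        &\iff d_j=d_k,\\
      \kappa(d_j)\edge\kappa(d_k)
        &\iff h(d_j)\in\{h(u)\mid u\edge d_k\} \iff d_j\edge d_k.
    \end{align*}
    Being a Boolean combination of such formulas, $\psi$ has the same
    truth value in both graphs. This is \eqref{eq:claim} for $i=n$.

  \item[(\texttt{IS})] Assume the claim for some $i\ge1$, and fix
    $i-1$ ballots that select $d_1,\dots,d_{i-1}$. Let $R(b_i,c_i)$ be
    the left-hand side of \eqref{eq:claim}, and $P(d_i)$ its
    right-hand side. The induction hypothesis is the assumption of
    Lemma~\ref{lem:elect}. The conclusion of that lemma, with
    $\Theta=\Theta_i$, is \eqref{eq:claim} for $i-1$.
  \end{itemize}
  By Lemma~\ref{lem:accept}, the case $i=0$ says that $\A_\varphi$
  accepts $G_\lambda$ if and only if $G_\lambda\models\varphi$.
\end{proof}

\subsection{Summary and Discussion}

Table~\ref{tab:compare} shows what has become of the constructions in
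the original proof. We never build an automaton from other automata,
so there are no alphabets to extend, no levels to align, and no
conflicting choices to detect. The closure of ADGAs under Boolean
operations and projection now follows from Theorem~\ref{thm:main},
since MSO-logic has these closure properties.

\begin{table}[ht]
  \centering\small
  \begin{tabular}{lll}
    \toprule
    & Proof in \cite{Rei14b} & Present proof\\
    \midrule
    Atomic formulas & automata over extended alphabets
      & evaluated in $F$\\
    Negation & dual automaton, acceptance game
      & evaluated in $F$\\
    Disjunction & union with conflict detection
      & evaluated in $F$\\
    Set quantifiers & projection
      & Lemma~\ref{lem:elect}\\
    Node quantifiers & projection and singleton test
      & Lemma~\ref{lem:elect}\\
    \bottomrule
  \end{tabular}
  \caption{Two ways of translating MSO-logic into ADGAs.}
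  \label{tab:compare}
\end{table}

The construction also yields a normal form. Every ADGA is equivalent
to one whose nodes ignore their neighbors until the last round, which
is deterministic. For fixed alphabets, the state diagram of
$\A_\varphi$ depends only on $\Theta_1,\dots,\Theta_n$, and the rest
of the sentence enters solely through $\F$. The price of this
uniformity is size: as defined, $\A_\varphi$ has a number of permanent
states doubly exponential in $n$.

\subsection{Related Work}

The model, the theorem, and the encoding used for ($\Rightarrow$) are
Reiter's \cite{Rei14a,Rei14b}. We have only omitted his preliminary
reduction to automata that neither block nor finish early.

The closest alternative for ($\Leftarrow$) passes through modal logic.
Kuusisto \cite{Kuu08} showed that modal logic with set quantifiers and
the global modality is as expressive as MSO-logic. Reiter \cite{Rei16}
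observed that this logic has a prenex form, referring to ten~Cate
\cite{Cat06}, and remarked without proof that its alternation levels
match those of ADGAs. The idea of spending rounds on a quantifier
prefix and verifying afterwards is thus already present there. On that
route, one defines singletons with an additional set quantifier,
relativizes the node quantifiers to this definition, moves the new
quantifiers into the prefix, and compiles the resulting modal kernel
into an automaton. Lemma~\ref{lem:elect} makes the singleton formula,
the relativization and the intermediate logic unnecessary, and lets us
use $\psi$ unchanged.

Recently, Montealegre, R\'ios-Wilson, Suomela and Theyssier
\cite{MRST26} characterized MSO-logic on connected undirected graphs
by alternating constant-size certificates and a one-round verifier
that must accept at every node. On those graphs, their theorem
strengthens Reiter's, and our argument does not reprove it, since we
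make full use of the accepting sets. Their proof develops a protocol
certifying that exactly one node is marked, together with Boolean
closure properties.

That an opponent can split a set of two or more nodes by choosing bits
is the idea behind the uniqueness tests in
\cite{Rei14b,Rei16,MRST26}, and our second bit descends from it. Those
works use the split to refute the set. We use it to finish choosing a
node, so that the simulation can simply continue. Letting the largest
value win is the customary rule in leader election \cite{Lyn96}, and
forming a graph out of the types of nodes is reminiscent of filtration
in modal logic \cite{BRV01}.

\begin{thebibliography}{MRST26}
\small

\bibitem[BRV01]{BRV01}
  P.~Blackburn, M.~de~Rijke, Y.~Venema.
  \emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem[B\"uc60]{Buc60}
  J.R.~B\"uchi. Weak second-order arithmetic and finite automata.
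  \emph{Z. Math. Logik Grundlagen Math.} 6, 66--92, 1960.

\bibitem[Cat06]{Cat06}
  B.~ten~Cate. Expressivity of second order propositional modal logic.
  \emph{Journal of Philosophical Logic} 35, 209--223, 2006.

\bibitem[CKS81]{CKS81}
  A.K.~Chandra, D.C.~Kozen, L.J.~Stockmeyer. Alternation.
  \emph{Journal of the ACM} 28, 114--133, 1981.

\bibitem[Elg61]{Elg61}
  C.C.~Elgot. Decision problems of finite automata design and related
  arithmetics. \emph{Trans. Amer. Math. Soc.} 98, 21--51, 1961.

\bibitem[Kuu08]{Kuu08}
  A.~Kuusisto. A modal perspective on monadic second-order alternation
  hierarchies. \emph{Advances in Modal Logic} 7, 231--247, 2008.

\bibitem[Lyn96]{Lyn96}
  N.A.~Lynch. \emph{Distributed Algorithms}. Morgan Kaufmann, 1996.

\bibitem[MRST26]{MRST26}
  P.~Montealegre, M.~R\'ios-Wilson, J.~Suomela, G.~Theyssier.
  On the power of alternating local certification with constant-size
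  certificates. arXiv:2610.23694, 2026.

\bibitem[Rei14a]{Rei14a}
  F.~Reiter. \emph{Distributed Graph Automata}. Master's thesis,
  University of Freiburg, 2014. arXiv:1404.6503.

\bibitem[Rei14b]{Rei14b}
  F.~Reiter. Distributed graph automata and verification of
  distributed algorithms. arXiv:1408.3030, 2014.

\bibitem[Rei16]{Rei16}
  F.~Reiter. Alternating set quantifiers in modal logic.
  arXiv:1602.08971, 2016.

\bibitem[Rei17]{Rei17}
  F.~Reiter. \emph{Distributed Automata and Logic}. PhD thesis,
  Universit\'e Paris Diderot, 2017. arXiv:1805.06238.

\bibitem[Tra61]{Tra61}
  B.A.~Trakhtenbrot. Finite automata and the logic of monadic
  predicates. \emph{Doklady Akademii Nauk SSSR} 140, 326--329, 1961.

\end{thebibliography}

\end{document}
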